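\documentclass[final,1p,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\bev}{\mathbf{e}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\pa}{\partial}
\newcommand{\iu}{\mathrm{i}}
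\newcommand{\End}{\operatorname{End}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\Asc}{\operatorname{Asc}}
\newcommand{\res}{\operatorname{res}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newdefinition{remark}{Remark}

\begin{document}
\begin{frontmatter}
\title{Spin chains of Haldane--Shastry type for arbitrary root systems:\\
spectrum, motifs and symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We diagonalize the Haldane--Shastry chain attached to an arbitrary irreducible root system, for all positive couplings and with the spins in any unitary representation of the Weyl group. The eigenspaces are labeled by subsets of the Dynkin diagram, and the energy is additive over the nodes. Their dimensions are the multiplicities of Solomon's descent representations. The proof is algebraic and does not use the freezing trick. We also compute the joint spectrum of the conserved charges. For the $\mathrm{su}(m)$ chain of $D_N$ type we recover the partition function of Basu-Mallick, Finkel and Gonz\'alez-L\'opez, and answer the questions they raised about its structure. We obtain its motifs and an equivalent vertex model, prove that its level density is Gaussian with an error $O(N^{-1/2})$, and construct a twisted Yangian symmetry together with all its irreducible multiplets. The vertex model, the Gaussian law and the symmetry are obtained for the $B_N$ and $BC_N$ chains as well.
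\end{abstract}
\end{frontmatter}

\section{Introduction}

The Haldane--Shastry (HS) chain~\cite{Ha88,Sh88} is one of the few interacting spin systems whose whole spectrum is known at every finite size. Its levels are labeled by binary sequences called motifs, and its degeneracies are accounted for by a Yangian symmetry~\cite{HHTBP92,BGHP93}. The chain is a strong coupling limit of the spin Sutherland model. This relation, Polychronakos's freezing trick~\cite{Po93,Po94}, gives the partition function~\cite{FG05}. The motifs contain more information than a closed formula for that function, since they list the levels with their multiplicities. They were used in Ref.~\cite{EFG10} to prove that the level density is asymptotically Gaussian.

The original chain belongs to the root systems of type $A$. Inozemtsev and Sasaki defined analogous models for every root system, constructed Lax pairs for them, and computed their spectra in small cases~\cite{IS01,IS01b}; see also Ref.~\cite{CS02}. Partition functions have been derived with the freezing trick, one family at a time, for the types $BC_N$~\cite{EFGR05}, $D_N$~\cite{BFG11} and $B_N$~\cite{BFG13}. In Ref.~\cite{BFG11}, which is our point of departure, Basu-Mallick, Finkel and Gonz\'alez-L\'opez left open the existence of motifs for the $D_N$ chain, and with it the route to a Gaussian law. They also asked for its symmetry algebra and the relation of this algebra to the Yang--Baxter equation. A vertex model and a Gaussian law for the $B_N$ chain were conjectured in Ref.~\cite{BFG13}. Motifs were later found in the $BC_N$ case~\cite{CFGR20,FG22}. Twisted Yangian symmetry was established for three uniformly spaced $BC_N$ chains~\cite{BPS95}, and for a variant without spin reversal~\cite{BFG16}. Commuting charges were constructed by Chalykh~\cite{Ch24} with a method that applies to any root system, but does not give their eigenvalues. We know of no motif description for $D_N$ or $B_N$, and of no general solution for the exceptional types.

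Here we solve all these chains at once. For every root system and every representation $V$ of its Weyl group, we prove that the partition function is
\begin{equation}\label{Zintro}
\cZ=\sum_{J}(\dim V_J)\,q^{\sum_{j\in J}2\rho\cdot\om_j}.
\end{equation}
The sum runs over the sets $J$ of nodes of the Dynkin diagram, $\rho$ is the Weyl vector weighted by the couplings, the $\om_j$ are the fundamental weights, and the $V_J$ are explicit eigenspaces of known dimension. The sets $J$ are the motifs. In type $D_N$ they live on a forked diagram, which explains the complicated form of the partition function in Ref.~\cite{BFG11}. We then show that the occupation number of each node is a conserved charge, and determine the symmetry algebra.

Several ingredients of the argument have earlier sources. In type $A$, eigenvectors have long been obtained by evaluating polynomials at the chain sites~\cite{BGHP93,Pa94,LS22}. The factorization of scalar Sutherland eigenfunctions at strong coupling appears in Ref.~\cite{LoS04}. The representations of the Weyl group that we meet are Solomon's~\cite{So68}, and the way they arise from the weight lattice goes back to Steinberg~\cite{St75} and Garsia and Stanton~\cite{GS84}. The Hecke algebra modules of Section~\ref{sec.sym} are the graded analogs of those in Refs.~\cite{Ro81,Ra03}. The passage from them to a reflection algebra is a Drinfeld functor, studied in Ref.~\cite{Ar99} for type $A$ and in Ref.~\cite{CGM14} for type $BC$. What we add is the identification of these objects with the eigenspaces of the chain, and its consequences.

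Section~\ref{sec.models} defines the models. In Section~\ref{sec.spec} we state and prove the main result, by diagonalizing a first-order operator on trigonometric polynomials and restricting it to the Weyl orbit of the equilibrium point. Section~\ref{sec.pf} derives the partition function, the vertex models and the Gaussian law. Section~\ref{sec.sym} treats the conserved charges and the symmetries, and Section~\ref{sec.conc} mentions some remaining problems.

\section{The models}\label{sec.models}

Let $R\subset\RR^N$ be an irreducible crystallographic root system of rank $N$, possibly the nonreduced system $BC_N$. We write $R_+$ for the positive roots, $\al_1,\dots,\al_N$ for the simple ones, and $I=\{1,\dots,N\}$. The reflection in $\al$ is $r_\al$, with $r_i\equiv r_{\al_i}$, and $W$ is the Weyl group. We use the standard properties of $W$ in Ref.~\cite{Hu90} without further comment.

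Let $\al^\vee=2\al/|\al|^2$, let $Q^\vee$ be the lattice spanned by the $\al^\vee$, and let $P$ be its dual, the weight lattice. The dominant weights form a monoid $P_+$ with free generators $\om_1,\dots,\om_N$, numbered so that $\om_j\cdot\al_i=0$ for $i\ne j$. For $J\subset I$ we set
\[
\om_J=\sum_{j\in J}\om_j,\qquad G_J=\langle r_i: i\notin J\rangle ,
\]
so that $G_J$ is the stabilizer of $\om_J$ in $W$.

The couplings are $W$-invariant real numbers $k_\al$ such that $k_\al+k_{2\al}>0$ for all $\al\in R$, where $k_{2\al}=0$ if $2\al\notin R$. For reduced $R$ this just means $k_\al>0$. Define
\begin{equation}\label{disp}
\rho=\frac12\sum_{\al\in R_+}k_\al\al,\qquad
\cE(j)=2\rho\cdot\om_j,\qquad E_J=\sum_{j\in J}\cE(j).
\end{equation}
We have $\rho\cdot\al_j^\vee=\ka_j$, where $\ka_j\equiv k_{\al_j}+2k_{2\al_j}>0$. Hence $\rho$ is strictly dominant and $\cE(j)>0$.

On the alcove $\{x:0<\al\cdot x<\pi\text{ for all }\al\in R_+\}$, the function $\sum_{\al\in R_+}k_\al\log\sin(\al\cdot x)$ is strictly concave and tends to $-\infty$ at the boundary. (For $BC_N$, group the terms $\al$ and $2\al$.) It therefore has a unique critical point $\vt$, characterized by
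\begin{equation}\label{equil}
\sum_{\al\in R_+}k_\al\cot(\al\cdot\vt)\,\al=0 .
\end{equation}
The coordinates of $\vt$ are the sites of the chain. Given a finite-dimensional unitary representation $V$ of $W$, the Hamiltonian is the operator on $V$
\begin{equation}\label{cH}
\cH=\frac14\sum_{\al\in R_+}\frac{k_\al|\al|^2}{\sin^2(\al\cdot\vt)}\,(1-r_\al).
\end{equation}

The $\mathrm{su}(m)$ chains of types $D_N$, $B_N$ and $BC_N$ arise as follows. Let $V=\Si\equiv(\CC^m)^{\otimes N}$, with basis $|\bs\rangle$, where $s_i\in\{-M,-M+1,\dots,M\}$ and $M=(m-1)/2$. Let $S_{ij}$ exchange $s_i$ and $s_j$, let $S_i$ reverse $s_i$, and put $\tS_{ij}=S_iS_jS_{ij}$. For a sign $\ep=\pm1$, the assignment
\begin{equation}\label{rep}
r_{\bev_i-\bev_j}\mapsto-S_{ij},\qquad r_{\bev_i+\bev_j}\mapsto-\tS_{ij},\qquad r_{\bev_i}\mapsto\ep S_i
\end{equation}
is a representation of the group $W^{(\mathrm B)}$ of signed permutations, and hence of $W\subset W^{(\mathrm B)}$. We take $k_{\bev_i\pm\bev_j}=1$ and $\al_i=\bev_i-\bev_{i+1}$ for $i<N$.

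For $R=D_N$ (with $N\ge3$) we have $\al_N=\bev_{N-1}+\bev_N$, and Eq.~\eqref{cH} becomes
\begin{equation}\label{HD}
\cH=\frac12\sum_{i<j}\bigg[\frac{1+S_{ij}}{\sin^2(\vt_i-\vt_j)}+\frac{1+\tS_{ij}}{\sin^2(\vt_i+\vt_j)}\bigg].
\end{equation}
This is the chain of Ref.~\cite{BFG11}, with the sites numbered in the opposite order. Note that $\vt_N=0$, by uniqueness of $\vt$. The dispersion~\eqref{disp} is
\begin{equation}\label{dispD}
\cE(i)=i(2N-1-i)\quad(i\le N-2),\qquad \cE(N-1)=\cE(N)=\tfrac12N(N-1).
\end{equation}
For $R=BC_N$ we have $\al_N=\bev_N$, and we take $k_{\bev_i}=\be-\be'$, $k_{2\bev_i}=\be'$ with $\be,\be'>0$. This adds the term $\frac14\sum_i(\be\sin^{-2}\vt_i+\be'\cos^{-2}\vt_i)(1-\ep S_i)$ to Eq.~\eqref{HD}, and $\cE(i)=i(2N-1-i+\be+\be')$ for all $i$. For $R=B_N$ the same expressions hold with $\be'=0$, except that $\cE(N)$ is halved.

\begin{remark}
Ferromagnetic chains, supersymmetric chains and chains with polarized spin reversal are other choices of $V$. So are the models of Refs.~\cite{IS01,IS01b}, in which $W$ permutes the factors of a tensor product. All of them are covered by the next section.
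\end{remark}

\section{Spectrum of the spin chains}\label{sec.spec}

The main result of this article is the following. \emph{For all $R$, $k$ and $V$ as above, there is a decomposition $V=\bigoplus_{J\subset I}V_J$ such that:}
\begin{enumerate}[i)]
\item \emph{$\cH$ acts on $V_J$ as multiplication by $E_J$.}
\item \emph{If $V^{G}$ denotes the space of vectors fixed by $G$, then}
\begin{equation}\label{dimVJ}
\sum_{K\subset J}\dim V_K=\dim V^{G_J},\qquad
\dim V_J=\sum_{K\subset J}(-1)^{|J\setminus K|}\dim V^{G_K}.
\end{equation}
\item \emph{With the trigonometric polynomials $\vp_\la$ of Eq.~\eqref{phi} below,}
\begin{equation}\label{VJ}
V_J=\bigg\{\sum_{w\in W}\vp_{\om_J}(w^{-1}\vt)\,wv\;:\;v\in V\bigg\}.
\end{equation}
\end{enumerate}
The proof occupies the three subsections that follow.

\subsection{Diagonalization of an auxiliary operator}

For $\la\in P$ let $z^\la(x)=\exp(2\iu\,\la\cdot x)$, and let $\cA$ be the algebra spanned by these functions. They are the characters of the torus $T=\RR^N/\pi Q^\vee$. The group $W$ acts on functions by $(wf)(x)=f(w^{-1}x)$. Consider the $W$-invariant operator
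\begin{equation}\label{Hp}
H'=\frac14\sum_{\al\in R_+}k_\al\bigg[\frac{|\al|^2}{\sin^2(\al\cdot x)}\,(1-r_\al)-2\cot(\al\cdot x)\,\pa_\al\bigg],
\end{equation}
where $\pa_\al=\al\cdot\nabla$. It obeys the Leibniz rule
\begin{equation}\label{Leib}
H'(uf)=(H'u)f+u\,H'f\qquad\text{whenever $u$ is $W$-invariant.}
\end{equation}

We order the exponentials by the \emph{height}
\[
h(\la)=\sum_{\al\in R_+}k_\al|\al\cdot\la|=2\rho\cdot\la_+,
\]
where $\la_+$ is the dominant element of $W\la$. After grouping $\al$ with $2\al$, all coefficients in the sum are positive. Thus $h$ is a $W$-invariant norm, and
\begin{equation}\label{tri}
h(\la+\mu)=h(\la)+h(\mu)\iff(\al\cdot\la)(\al\cdot\mu)\ge0\quad\text{for all }\al\in R .
\end{equation}
In particular, if $\al\cdot\la\ne0$, every interior point of the segment joining $\la$ and $r_\al\la$ has height less than $h(\la)$.

The term labeled by $\al$ in Eq.~\eqref{Hp} is unchanged under $\al\to-\al$. Choose the sign so that $n=\la\cdot\al^\vee\ge0$, and put $t=z^\al$. Since $\cot(\al\cdot x)=\iu(t+1)/(t-1)$ and $\sin^2(\al\cdot x)=-(t-1)^2/(4t)$, this term sends $z^\la$ to
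\[
k_\al|\al|^2\bigg[\frac n2\,\frac{t+1}{t-1}-\frac{t(1-t^{-n})}{(t-1)^2}\bigg]z^\la
=k_\al\bigg[(\al\cdot\la)z^\la+|\al|^2\sum_{l=1}^{n-1}(n-l)z^{\la-l\al}\bigg].
\]
It follows that
\begin{equation}\label{Htri}
H'z^\la=h(\la)z^\la+\cdots,
\end{equation}
where from now on the dots stand for terms of strictly smaller height.

The exponentials of height less than $c$ span a finite-dimensional space, on which $H'-c$ is invertible by Eq.~\eqref{Htri}. Hence for each $\la\in P$ there is a unique $\vp_\la=z^\la+\cdots$ with $H'\vp_\la=h(\la)\vp_\la$. These functions form a basis of $\cA$, and $w\vp_\la=\vp_{w\la}$. Explicitly,
\begin{equation}\label{phi}
\vp_\la=\prod_{c\in h(P),\;c<h(\la)}\frac{H'-c}{h(\la)-c}\;z^\la .
\end{equation}
The same invertibility gives a rule that we shall use several times:
\begin{equation}\label{rule}
f=\sum_{h(\mu)=c}a_\mu z^\mu+\cdots\quad\text{and}\quad H'f=cf
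\quad\implies\quad f=\sum_{h(\mu)=c}a_\mu\vp_\mu .
\end{equation}

Define the $W$-invariant eigenfunctions $u_j=\sum_{\mu\in W\om_j}\vp_\mu$, with eigenvalue $\cE(j)$. We claim that, for $\la\in P_+$ with stabilizer $W_\la$,
\begin{equation}\label{Pieri}
u_j\,\vp_\la=\sum_{\nu\in W_\la(\la+\om_j)}\vp_\nu .
\end{equation}
By Eq.~\eqref{Leib}, the left-hand side is an eigenfunction of $H'$ with eigenvalue $h(\la)+h(\om_j)$. Its terms of top height are the $z^{\la+\mu}$ with $\mu\in W\om_j$ satisfying the condition in Eq.~\eqref{tri}. That condition is $W_\la$-invariant and holds for $\mu=\om_j$. Conversely, if it holds for $\mu$, choose $w\in W_\la$ such that $w\mu\cdot\al_i\ge0$ for all $\al_i$ orthogonal to $\la$. The condition gives the same inequality for the other simple roots, so $w\mu$ is dominant and equals $\om_j$. Thus $\mu$ ranges over $W_\la\om_j$, and the claim follows from~\eqref{rule}.

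\subsection{Restriction to the equilibrium orbit}

For $\la\in P_+$, let $\cA_\la$ be the span of the $\vp_\nu$ with $\nu\in W\la$. It is the permutation module of $W$ on $W/W_\la$, and $\cA=\bigoplus_{\la\in P_+}\cA_\la$. By Eq.~\eqref{Pieri} and $W$-equivariance, multiplication by $u_j$ maps $\cA_\la$ into $\cA_{\la+\om_j}$. It sends each coset of $W_\la$ to the sum of the cosets of $W_{\la+\om_j}$ contained in it. This map is bijective if $\la\cdot\al_j>0$, since the two stabilizers then coincide.

The ideal $\cI=\sum_ju_j\cA$ is therefore the direct sum of its intersections with the spaces $\cA_\la$. It contains all of $\cA_\la$ if $\la=\sum_jn_j\om_j$ with some $n_j\ge2$. The remaining dominant weights are the $\om_J$, so
\begin{equation}\label{quot}
\cA/\cI=\bigoplus_{J\subset I}L_J,\qquad
L_J\equiv\cA_{\om_J}\Big/\sum_{j\in J}u_j\,\cA_{\om_{J\setminus\{j\}}}.
\end{equation}

Let $\Des(w)=\{i:w\al_i<0\}$, and let $d_J$ be the number of $w\in W$ with $\Des(w)=J$. We show that $\dim L_J\le d_J$. The shortest elements of the cosets $wG_J$ are those with $\Des(w)\subset J$, and the corresponding $\vp_{w\om_J}$ form a basis of $\cA_{\om_J}$. Suppose that such a $w$ has $j\in J\setminus\Des(w)$. Then $w$ is also the unique shortest element of $wG_{J\setminus\{j\}}$. Hence $u_j\vp_{w\om_{J\setminus\{j\}}}$ equals $\vp_{w\om_J}$ plus basis vectors labeled by longer elements. By descending induction on the length, $L_J$ is spanned by the $\vp_{w\om_J}$ with $\Des(w)=J$. This proves the bound, and shows that $\dim\cA/\cI\le|W|$.

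Now let $\cO\subset T$ be the $W$-orbit of $\vt$. It has $|W|$ points, because the affine Weyl group acts freely on the alcoves. Let $\CC[\cO]$ be the space of functions on $\cO$. The restriction map $\res:\cA\to\CC[\cO]$ is onto, since characters separate points. By Eq.~\eqref{equil} and $W$-invariance, the derivative terms of $H'$ cancel at every point of $\cO$. Therefore
\begin{equation}\label{Hhat}
\res(H'f)=\hat H\res f,\qquad
\hat H=\frac14\sum_{\al\in R_+}\frac{k_\al|\al|^2}{\sin^2(\al\cdot x)}\,(1-r_\al).
\end{equation}
The operator $\hat H$ annihilates $W$-invariant functions. Taking $f=u_j$ gives $\cE(j)\res u_j=0$, so that \emph{all the $u_j$ vanish on $\cO$}.

It follows that $\res$ induces a surjection $\cA/\cI\to\CC[\cO]$. Comparing dimensions, we see that it is an isomorphism and that $\dim L_J=d_J$. Identifying $L_J$ with $\res\cA_{\om_J}$, we have proved that
\begin{equation}\label{decO}
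\ker(\res)=\cI,\qquad \CC[\cO]=\bigoplus_{J\subset I}L_J,\qquad \hat H\big|_{L_J}=E_J .
\end{equation}

To identify $L_J$ as a $W$-module, choose for each $K$ a $W$-invariant complement $\tilde L_K$ of $\cI\cap\cA_{\om_K}$ in $\cA_{\om_K}$. Induction on $|J|$ in Eq.~\eqref{quot} gives $\cA_{\om_J}=\sum_{K\subset J}\big(\prod_{j\in J\setminus K}u_j\big)\tilde L_K$. This sum is direct, because $\sum_{K\subset J}d_K=|W/G_J|$. Thus
\begin{equation}\label{Sol}
\CC[W/G_J]\cong\bigoplus_{K\subset J}L_K ,
\end{equation}
which identifies the $L_J$ with the descent representations of Ref.~\cite{So68}.

\subsection{Eigenspaces of $\cH$}

The space $\cF=(\CC[\cO]\otimes V)^W$ consists of the functions $\Phi:\cO\to V$ with $\Phi(wx)=w\Phi(x)$. Since $W$ acts freely and transitively on $\cO$, the evaluation $\Phi\mapsto\Phi(\vt)$ is an isomorphism of $\cF$ onto $V$. Moreover, $\Phi(r_\al\vt)=r_\al\Phi(\vt)$ implies that
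\[
(\hat H\Phi)(\vt)=\cH\,\Phi(\vt).
\]
We define $V_J$ as the image of $(L_J\otimes V)^W$ under this isomorphism. The decomposition of $V$ and statement i) follow from Eq.~\eqref{decO}. The first formula in ii) follows from Eq.~\eqref{Sol} and Frobenius reciprocity, and the second from the first by inclusion--exclusion. Finally, $L_J$ is generated by $\res\vp_{\om_J}$ as a $W$-module. Hence $(L_J\otimes V)^W$ consists of the sums $\sum_w w(\res\vp_{\om_J})\otimes wv$, and evaluating them at $\vt$ gives iii). The proof is complete.

\begin{remark}
For the regular representation, Eq.~\eqref{dimVJ} gives $\dim V_J=d_J$. The eigenvalues of $\cH$ as an element of the group algebra are thus the $|W|$ numbers $\sum_{j\in\Des(w)}\cE(j)$. If $R$ is simply laced, $|\al|^2=2$ and $k_\al=1$, then $\cE(j)$ is the coefficient of $\al_j$ in the sum of the positive roots. For instance, the spectrum of every $E_8$ chain consists of sums of subsets of $\{58,92,114,136,168,182,220,270\}$.
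\end{remark}

\section{Partition function and motifs}\label{sec.pf}

Statement i) is Eq.~\eqref{Zintro} for $\cZ=\operatorname{tr}q^{\cH}$. Inserting Eq.~\eqref{dimVJ}, we obtain the equivalent form
\begin{equation}\label{Zalt}
\cZ=\sum_{K\subset I}\dim V^{G_K}\prod_{j\in K}q^{\cE(j)}\prod_{j\notin K}\big(1-q^{\cE(j)}\big).
\end{equation}

For the usual spin spaces the multiplicities can be counted without cancellations. Let $X\subset\RR^N$ be a finite $W$-invariant set, let $\chi:W\to\{\pm1\}$ be a character, and let $V$ be the permutation module on $X$ twisted by $\chi$. Define the \emph{motif} $(\de_1(\bs),\dots,\de_N(\bs))$ of $\bs\in X$ by
\begin{equation}\label{motif}
\de_j(\bs)=\begin{cases}
0,&\al_j\cdot\bs>0,\ \text{ or }\ \al_j\cdot\bs=0\text{ and }\chi(r_j)=1,\\
1,&\text{otherwise.}
\end{cases}
\end{equation}
We shall prove that \emph{$\dim V_J$ is the number of $\bs\in X$ whose motif is the indicator of $J$, so that the spectrum of $\cH$, with multiplicities, is}
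\begin{equation}\label{vertex}
E(\bs)=\sum_{j=1}^N\cE(j)\,\de_j(\bs),\qquad\bs\in X .
\end{equation}

The dimension of $V^{G_J}$ is the number of $G_J$-orbits in $X$ on whose stabilizers $\chi$ is trivial. Each orbit contains exactly one point $\bs$ with $\al_i\cdot\bs\ge0$ for all $i\notin J$. The stabilizer of this point in $G_J$ is generated by the $r_i$ with $i\notin J$ and $\al_i\cdot\bs=0$. Hence $\dim V^{G_J}$ is the number of $\bs\in X$ with $\de_i(\bs)=0$ for all $i\notin J$. Comparison with Eq.~\eqref{dimVJ} proves the assertion.

The representation~\eqref{rep} is of this kind, with $X=\{-M,\dots,M\}^N$. Write $[\,\cdot\,]$ for $1$ if the enclosed condition holds and $0$ otherwise. The spectrum of the $D_N$ chain~\eqref{HD} is then that of the vertex model
\begin{equation}\label{vertexD}
E(\bs)=\sum_{i=1}^{N-2}i(2N-1-i)\,[s_i\le s_{i+1}]
+\frac{N(N-1)}2\Big([s_{N-1}\le s_N]+[s_{N-1}\le-s_N]\Big).
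\end{equation}
For the $B_N$ and $BC_N$ chains we again have $\de_i=[s_i\le s_{i+1}]$ for $i<N$, while $\de_N=[s_N<0]$ if $\ep=1$ and $\de_N=[s_N\le0]$ if $\ep=-1$. The $B_N$ case supplies the vertex model conjectured in Ref.~\cite{BFG13}.

Equation~\eqref{vertexD} yields the $D_N$ analog of Haldane's exclusion rule. \emph{A sequence $\de\in\{0,1\}^N$ is a motif of the chain~\eqref{HD} if and only if:}
\begin{enumerate}[a)]
\item \emph{neither $(\de_1,\dots,\de_{N-2},\de_{N-1})$ nor $(\de_1,\dots,\de_{N-2},\de_N)$ contains $m$ consecutive zeros;}
\item \emph{$\de$ ends in at most $\lceil m/2\rceil$ zeros.}
\end{enumerate}
Both conditions are necessary. A violation of a) would require $m+1$ different spin values. A string of $l\ge2$ final zeros means $s_{N-l+1}>\dots>s_{N-1}>|s_N|$, and there are only $\lceil m/2\rceil$ nonnegative values. For sufficiency, the symmetry $s_N\to-s_N$ lets us assume that $(\de_{N-1},\de_N)\ne(1,0)$. Cut the chain after each site $i<N$ with $\de_i=1$, and fill each block with consecutive decreasing values ending in $-M$. If $\de_N=0$, let the last block end instead in the smallest nonnegative value. Conditions a) and b) make this possible, and the resulting $\bs$ has motif $\de$.

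\begin{remark}
The formula of Ref.~\cite{BFG11} is Eq.~\eqref{Zalt} for $D_N$. Indeed, $\dim\Si^{G_K}$ is a product of factors $\binom ml$, one for each block of $l$ sites. If both $N-1$ and $N$ are missing from $K$, the last factor is instead $\binom{m_+}l+\binom{m_-}l$, with $m_+=\lceil m/2\rceil$ and $m_-=\lfloor m/2\rfloor$. Put $y=q^{N(N-1)/2}$ and sum over $K\cap\{N-1,N\}$. The last block then contributes $my^2$ if $l=1$, and $2\binom mly(1-y)+\big[\binom{m_+}l+\binom{m_-}l\big](1-y)^2$ if $l\ge2$, in agreement with that reference. For $N=3$ and $m=2$, both that formula and Eq.~\eqref{vertexD} give $\cZ=2q^6+4q^7+2q^{10}$.
\end{remark}

We turn to the level density of the $D_N$, $B_N$ and $BC_N$ chains, with $m\ge2$ and $\be,\be'$ fixed. Let $\mu$ and $\sigma^2$ be the mean and variance of the spectrum, and let $F_N(t)$ be the fraction of eigenvalues not exceeding $\mu+t\sigma$. We claim that
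\begin{equation}\label{Gauss}
\sigma^2=\frac{2(m^2-1)}{45m^2}\,N^5+O(N^4),\qquad
\sup_{t\in\RR}\bigg|F_N(t)-\int_{-\infty}^t\frac{\mathrm e^{-x^2/2}}{\sqrt{2\pi}}\,\mathrm dx\bigg|=O(N^{-1/2}).
\end{equation}

By Eq.~\eqref{vertex}, the level density is the law of $E(\bs)$ for independent uniformly distributed spins. Merging the last two terms, we can write $E-\mu=\sum_{i=1}^{N-1}X_i$, where $X_i$ has mean zero, depends only on $(s_i,s_{i+1})$, and satisfies $|X_i|=O(N^2)$. The probabilities of $s_1\le s_2$ and of $s_1\le s_2\le s_3$ are $(m+1)/(2m)$ and $(m+1)(m+2)/(6m^2)$. Hence, away from the last two nodes,
\[
\operatorname{Var}\de_i=3c,\qquad\operatorname{Cov}(\de_i,\de_{i+1})=-c,\qquad c=\frac{m^2-1}{12m^2}.
\]
Since $\cE(i)=i(2N-i)+O(N)$ for $i\le N-2$, we obtain $\sigma^2=cN^5\int_0^1x^2(2-x)^2\,\mathrm dx+O(N^4)$, which is the first claim.

For the second we use the Berry--Esseen theorem for $1$-dependent sequences~\cite{CSh04}. It states that, for centered $1$-dependent variables $X_i$ whose sum has variance $\sigma^2$, the supremum in Eq.~\eqref{Gauss} is at most $C\sigma^{-3}\sum_i\mathbb E|X_i|^3$, with $C$ an absolute constant. Here this bound is $O(N^{7}/N^{15/2})$, as required.

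\begin{remark}
The energy functions $E(\bs)$ of the three chains differ by $O(N^2)$, uniformly in $\bs$. The free energy per spin of $\cH/N^2$ for $D_N$ and $B_N$ therefore has the same thermodynamic limit as for $BC_N$ with fixed $\be,\be'$. The $BC_N$ thermodynamics is worked out in Ref.~\cite{FG22}.
\end{remark}

\section{Conserved charges and symmetries}\label{sec.sym}

In this section we use the trigonometric Dunkl--Cherednik operators on $\cA$,
\[
D_\xi=\frac{\hbar}{2\iu}\,\pa_\xi+Y_\xi,\qquad
Y_\xi=\sum_{\al\in R_+}k_\al\frac{\al\cdot\xi}{1-z^{-\al}}\,(1-r_\al)-\rho\cdot\xi,\qquad\xi\in\RR^N .
\]
We need the following known facts, valid for reduced and nonreduced $R$~\cite{Ch91,Op95,Sc08}. They are usually stated for $\hbar=1$, and the general case follows by rescaling $k$. The $D_\xi$ commute with one another. For every $W$-invariant polynomial $p$, the operator $p(D)$ commutes with $W$. Finally,
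\begin{gather}
r_iD_\xi-D_{r_i\xi}\,r_i=-\ka_i\,\al_i\cdot\xi,\label{Hecke}\\
\sum_{a=1}^ND_{\bev_a}^2=|\rho|^2+\hbar H'-\frac{\hbar^2}4\nabla^2 .\label{Lap}
\end{gather}
At $\hbar=0$ we see that the $Y_\xi$ commute and satisfy Eq.~\eqref{Hecke}, the defining relation of the graded affine Hecke algebra. The terms of order $\hbar$ in $[D_\xi,\sum_aD_{\bev_a}^2]=0$ give $[Y_\xi,H']=0$. The $Y_\xi$ also commute with the $u_j$, so they act on $\CC[\cO]$.

\subsection{Action of the Hecke algebra}

Let $\Asc(v)=I\setminus\Des(v)$. We shall show that \emph{the $Y_\xi$ preserve $L_J$, and have there the simple joint eigenvalues $v\rho\cdot\xi$ with $\Asc(v)=J$. Moreover, the algebra generated by $W$ and the $Y_\xi$ on $\CC[\cO]$ is $\bigoplus_J\End L_J$.}

Summing a geometric series, we find that
\begin{equation}\label{Ytri}
Y_\xi z^\nu=(\eta(\nu)\cdot\xi)\,z^\nu-\sum_{\substack{\al\in R_+\\\al\cdot\nu<0}}k_\al(\al\cdot\xi)\,z^{r_\al\nu}+\cdots,\qquad
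\eta(\nu)=\sum_{\substack{\al\in R_+\\\al\cdot\nu>0}}k_\al\al-\rho .
\end{equation}
By the rule~\eqref{rule}, the same formula holds with $\vp$ in place of $z$ and without the dots. So $Y_\xi$ preserves each $\cA_\la$. It is triangular there, because $\rho\cdot r_\al\nu>\rho\cdot\nu$ for the terms in the sum.

Let $v$ be the longest element of $W$ with $v\nu_+=\nu$. For $\al\in R_+$ we have $v^{-1}\al>0$ exactly when $\al\cdot\nu>0$. This is clear if $\al\cdot\nu\ne0$. If $\al\cdot\nu=0$, then $r_\al v$ is shorter than $v$, so $v^{-1}\al<0$. Consequently $\eta(\nu)=v\rho$.

The longest elements of the cosets $vG_J$ are those with $\Asc(v)\subset J$. The corresponding vectors $v\rho$ are distinct, and they are the joint eigenvalues on $\cA_{\om_J}$. The quotient~\eqref{quot} removes those with $\Asc(v)\subset J\setminus\{j\}$ for some $j\in J$. This proves the first assertion.

Next, let $g_v\in L_J$ be an eigenvector with eigenvalue $v\rho$. By Eq.~\eqref{Hecke}, the vector
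\[
g'=\Big(r_i+\frac{\ka_i}{v\rho\cdot\al_i^\vee}\Big)g_v
\]
is either zero or an eigenvector with eigenvalue $r_iv\rho$. Suppose that $g'=0$. Since $r_i^2=1$, we then have $\rho\cdot\gamma^\vee=\ka_i$, where $\gamma$ is the positive one of the roots $\pm v^{-1}\al_i$. Write $\gamma^\vee=\sum_jn_j\al_j^\vee$ with integers $n_j\ge0$, so that $\sum_jn_j\ka_j=\ka_i$. The root $\gamma$ is $W$-conjugate to some $\al_j$ with $n_j\ge1$, and for this $j$ we have $\ka_j=\ka_i$. Hence $\gamma=\al_j$, so $r_iv\al_j=-v\al_j$ and $\Asc(r_iv)\ne\Asc(v)$. We conclude that $g_{r_iv}$ lies in the submodule generated by $g_v$ whenever $\Asc(r_iv)=\Asc(v)$.

Such steps connect all the elements with $\Asc(v)=J$. Indeed, each of them can be written as $v=v'w_J$ with lengths adding, where $w_J$ is the longest element of $G_J$. Delete the letters of a reduced word for $v'$ one at a time from the left. The set $\Des$ can only shrink along this path, and it equals $I\setminus J$ at both ends, so it is constant.

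Every nonzero submodule of $L_J$ contains some $g_v$, and hence all of them. The modules $L_J$ are thus irreducible. They are pairwise inequivalent, since their eigenvalues differ. The second assertion now follows from the density theorem.

\begin{remark}\label{rem.orth}
By Eq.~\eqref{equil}, on $\CC[\cO]$ we have $Y_\xi=-\frac12\sum_{\al\in R_+}k_\al(\al\cdot\xi)\big(1-\iu\cot(\al\cdot x)\big)r_\al$. This operator is Hermitian for the counting measure. The spaces $L_J$ are therefore mutually orthogonal, and so are the $V_J$.
\end{remark}

\subsection{Spectrum of the conserved charges}

For a real $W$-invariant polynomial $p$, expand $p(D)=p^{(0)}+\hbar p^{(1)}+O(\hbar^2)$. The operator $p^{(1)}$ has the form $\sum_w(X_w+a_w)\,w$, with vector fields $X_w$ and functions $a_w$ regular on $\cO$. As in Refs.~\cite{TH95,Ch24}, we drop the derivatives and evaluate at the equilibrium, defining
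\[
\cQ_p=\sum_{w\in W}a_w(\vt)\,w^{-1}.
\]
Only products of fewer than $\deg p$ reflections occur in this sum, and $\cQ_p=\cH$ for $p(\xi)=|\xi|^2$ by Eq.~\eqref{Lap}. We shall prove that
\begin{equation}\label{charges}
\cQ_p\big|_{V_J}=\nabla p(\rho)\cdot\om_J .
\end{equation}

If $\la$ is dominant, the sum in the first formula of Eq.~\eqref{Ytri} is empty, and $\eta(\la)=v\rho$ with $v\la=\la$. Hence $p(D)z^\la=p(\rho+\hbar\la)z^\la+\cdots$, and by $W$-invariance
\[
p(D)z^\nu=p(\rho+\hbar\nu_+)\,z^\nu+\cdots\qquad\text{for all }\nu\in P .
\]
Now $p(D)$ commutes with the operator~\eqref{Lap}. At order $\hbar$ this gives $[p^{(0)},H']=0$, so $p^{(0)}$ is the scalar $p(\rho)$ by the rule~\eqref{rule}. At order $\hbar^2$ it then gives $[p^{(1)},H']=0$. By the same rule, $p^{(1)}$ acts on $\cA_\la$ as the scalar $\nabla p(\rho)\cdot\la$. In particular, $p^{(1)}$ preserves $\cI=\ker(\res)$.

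This forces the $X_w$ to vanish at $\vt$. Indeed, let $x_0=w^{-1}\vt$, and take $g\in\cA$ equal to $1$ at $x_0$ and to $0$ on the rest of $\cO$. The function $f=g^2\,(z^\mu-z^\mu(x_0))$ lies in $\cI$, and its differential vanishes on $\cO\setminus\{x_0\}$. Therefore $0=(p^{(1)}f)(\vt)=(X_wz^{w\mu})(\vt)$ for every $\mu\in P$, which means that $X_w(\vt)=0$. The operator induced by $p^{(1)}$ on $\cF$ thus corresponds to $\cQ_p$ under evaluation at $\vt$, and Eq.~\eqref{charges} follows.

The Jacobian of a set of basic invariants of $W$ does not vanish at the regular point $\rho$. We can therefore choose invariants $p_j$ with $\nabla p_j(\rho)\cdot\om_i=\de_{ij}$. By Eq.~\eqref{charges} and Remark~\ref{rem.orth}, the charges $\cN_j=\cQ_{p_j}$ are commuting orthogonal projectors, equal to $[j\in J]$ on $V_J$. They measure the motif, and
\[
\cH=\sum_{j=1}^N\cE(j)\,\cN_j,\qquad \cQ_p=\sum_{j=1}^N\big(\nabla p(\rho)\cdot\om_j\big)\,\cN_j .
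\]

\subsection{Twisted Yangian symmetry}

We now return to the $\mathrm{su}(m)$ chains~\eqref{rep}. Let $K_{ij}$ and $K_i$ be the coordinate permutations and sign reversals, and put $Y_j=Y_{\bev_j}$. The group $W^{(\mathrm B)}$ acts on $\cO$ in all three cases, because for $D_N$ the reversal $K_N$ normalizes $W$ and fixes $\vt$. In that case $K_N$ also permutes the positive roots, so $K_NY_\xi K_N=Y_{K_N\xi}$. Together with Eq.~\eqref{Hecke}, this gives
\begin{equation}\label{relB}
K_{i,i+1}Y_i-Y_{i+1}K_{i,i+1}=-1,\qquad K_NY_N+Y_NK_N=-\ka ,
\end{equation}
where $\ka=0$, $\be$ and $\be+\be'$ for $D_N$, $B_N$ and $BC_N$, respectively. The remaining $Y_j$ commute with these generators.

Let $\cF_\ep\subset\CC[\cO]\otimes\Si$ be the subspace on which $K_{i,i+1}S_{i,i+1}=-1$ for all $i<N$ and $K_NS_N=\ep$, and let $\La$ be the symmetrizer over $W^{(\mathrm B)}$ that projects onto it. Evaluation at $\vt$ identifies $\cF_\ep$ with a space $\Si^\ep$. For $B_N$ and $BC_N$ this is all of $\Si$. For $D_N$ it is $\ker(S_N-\ep)$, so that $\Si=\Si^+\oplus\Si^-$.

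For $D_N$ we have $K_NL_J=L_{J'}$, where $J'$ is obtained from $J$ by interchanging the nodes $N-1$ and $N$. For the other two types we set $J'=J$. In all cases $E_{J'}=E_J$, and we define
\[
\Si_J^\ep=(V_J+V_{J'})\cap\Si^\ep .
\]
Introduce an auxiliary spin labeled $0$, and the formal series in $u^{-1}$
\begin{equation}\label{B}
B(u)=\prod_{j=1,\dots,N}^{\longrightarrow}\Big(1+\frac{S_{0j}}{u-Y_j}\Big)\cdot\Big(S_0-\frac{\ep\ka}{2u}\Big)\cdot
\prod_{j=1,\dots,N}^{\longleftarrow}\Big(1+\frac{S_{0j}}{u+Y_j}\Big).
\end{equation}
Let $\cY$ be the unital algebra generated by the coefficients of its $m^2$ matrix entries. We shall prove the following facts:
\begin{enumerate}[i)]
\item \emph{With $\mathsf R(u)=u+S_{00'}$, the matrix $B(u)$ satisfies the reflection equation}
\[
\mathsf R(u-v)B_0(u)\mathsf R(u+v)B_{0'}(v)=B_{0'}(v)\mathsf R(u+v)B_0(u)\mathsf R(u-v).
\]
\item \emph{The algebra $\cY$ preserves $\cF_\ep$, and hence acts on $\Si^\ep$.}
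\item \emph{Its image in $\End\Si^\ep$ is $\bigoplus_{\{J,J'\}}\End\Si_J^\ep$.}
\end{enumerate}
Thus the twisted Yangian $\cY$ commutes with $\cH$. For fixed $\ep$, its irreducible multiplets are exactly the nonzero spaces $\Si_J^\ep$, and they are pairwise inequivalent.

The $Y_j$ commute with each other and with the spin operators, so in i) they can be treated as numbers. Then Eq.~\eqref{B} is Sklyanin's double-row monodromy matrix~\cite{Sk88}, built from Yang's solution $\mathsf R$ of the Yang--Baxter equation and the boundary solution $S_0+\mathrm{const}/u$. This proves i).

For ii), let $\tau_i=K_{i,i+1}S_{i,i+1}$ and $F=(u-Y_i+S_{0i})(u-Y_{i+1}+S_{0,i+1})$. From Eq.~\eqref{relB} and the identities $S_{0i}S_{0,i+1}=S_{0,i+1}S_{i,i+1}$ and $S_{0,i+1}S_{0i}=S_{0i}S_{i,i+1}$, we obtain
\[
[\tau_i,F]=(S_{0i}-S_{0,i+1})\,S_{i,i+1}\,(1+\tau_i).
\]
Hence $F$ preserves the eigenspace $\tau_i=-1$. The denominator $(u-Y_i)(u-Y_{i+1})$ and the other factors commute with $\tau_i$, so the first product in Eq.~\eqref{B} preserves this eigenspace. The same holds for the second product, since Eq.~\eqref{relB} is invariant under $(Y_i,Y_{i+1})\to(-Y_{i+1},-Y_i)$.

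Similarly, let $\tau=K_NS_N$ and $\gamma=-\ep\ka/2$. The numerator of the three central factors in Eq.~\eqref{B} is
\[
G=(u^2-Y_N^2)S_0+(u-Y_N)S_0S_{0N}+(u+Y_N)S_{0N}S_0+S_N+\frac\gamma u\big(u^2-Y_N^2+2uS_{0N}+1\big).
\]
Conjugation by $S_N$ interchanges $S_0S_{0N}$ and $S_{0N}S_0$, and $K_N$ commutes with $Y_N^2$. Using Eq.~\eqref{relB} we get
\[
[\tau,G]=(S_0S_N-1)\,S_{0N}\,(\ka+2\gamma\tau),
\]
which vanishes on the eigenspace $\tau=\ep$. The denominator $u^2-Y_N^2$ and the remaining factors commute with $\tau$. This proves ii).

We finally prove iii). The algebra $\mathbb H$ generated on $\CC[\cO]$ by $W^{(\mathrm B)}$ and the $Y_j$ is $\bigoplus_{\{J,J'\}}\End(L_J+L_{J'})$. Indeed, it contains $\bigoplus_J\End L_J$ by the first subsection, and $K_N$ interchanges $L_J$ and $L_{J'}$. Therefore
\[
\cG\equiv\La\,(\mathbb H\otimes\End\Si)\,\La\cong\bigoplus_{\{J,J'\}}\End\Si_J^\ep .
\]
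Clearly $\cY\La\subset\cG$, and we must show the opposite inclusion.

By Eq.~\eqref{relB}, group elements can be moved to the right of the $Y_j$. Next to $\La$ they can be replaced by spin operators. So $\cG$ consists of the operators $\La f(Y)\La$, with $f$ a polynomial in $y_1,\dots,y_N$ with coefficients in $\End\Si$. Let $\cG_d$ be the subspace given by $\deg f\le d$, with $\cG_{-1}=0$. The right-hand sides of Eq.~\eqref{relB} lower the degree. Hence, modulo $\cG_{d-1}$, we may take $f$ homogeneous of degree $d$ and replace it by its average over $W^{(\mathrm B)}$, which acts on the variables and by conjugation on the coefficients.

The invariant polynomials are the symmetric tensors in $\mathfrak a^{\otimes N}$, where
\[
\mathfrak a=\big\{a\in\End(\CC^m)[y]:Sa(-y)S=a(y)\big\}
\]
and $S$ is the one-site spin reversal. Symmetric tensors are spanned by the powers $a^{\otimes N}$. By Newton's identities, they are therefore generated as an algebra by the one-body sums $\sum_ja_j(y_j)$, where the subscript indicates the site.

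On the other hand, the coefficient of $u^{-n-1}$ in $B(u)$ is a polynomial of degree at most $n$ in the $Y_j$. Up to an additive constant when $n=0$, its part of degree $n$ is
\[
\sum_jY_j^n\big(S_{0j}S_0+(-1)^nS_0S_{0j}\big).
\]
Multiply by $(Sb)_0$, with $b\in\End\CC^m$, and take the trace over the auxiliary spin. The result is $\sum_jY_j^n\big(b+(-1)^nSbS\big)_j$, and these are all the one-body sums of degree $n$. Thus every homogeneous invariant of degree $d$ is the top part of a polynomial representing an element of $\cY$. Since $\cY\La=\La\cY\La$ by ii), we obtain $\cG_d\subset\cY\La+\cG_{d-1}$. Induction on $d$ gives $\cG=\cY\La$, which proves iii).

\section{Concluding remarks}\label{sec.conc}

The solution of the chains~\eqref{cH} rests on two properties of the operator $H'$: it is triangular on trigonometric polynomials, and its derivative terms vanish on the equilibrium orbit. Together they split the functions on that orbit into descent representations, one for each subset of the Dynkin diagram. The partition function of Ref.~\cite{BFG11} is the case $R=D_N$, $V=\Si$ of the resulting formula. For that chain we have also obtained the eigenspaces, the motifs, the Gaussian law, the spectrum of the conserved charges and the symmetry algebra.

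Some questions remain. Equation~\eqref{dimVJ} applies to all supersymmetric and polarized chains, but we have derived vertex models only for twisted permutation representations. We have not computed the norms of the vectors~\eqref{VJ}, or the highest weights of the multiplets $\Si_J^\ep$. It is also natural to ask whether the argument of Section~\ref{sec.spec} extends to Macdonald's difference operators, which would give anisotropic chains for every root system.

\end{document}
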